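\documentclass{article}
\usepackage{amsthm, amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def \R {\mathbb R}
\def \B {\mathbb B}
\def \E {\mathbb E}
\def \sp {\mathbb S}
\def \vol {\operatorname{vol}}
\def \gl {\operatorname{GL}}
\def \l {\lambda}
\def \Md {M_p^\circ}
\def \Me {M_{\varepsilon,p}}
\def \Med {M_{\varepsilon,p}^\circ}
\def \ca {a_{n,p,\l}}
\def \cb {b_{n,p,\l}}

\begin{document}
\title{Blaschke-Santal\'o functional inequalities for negative exponents and for centered densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the functional $L_p$ Blaschke-Santal\'o inequality, with its equality cases, for every $-1<p<1$. For negative $p$ it was known only when $n/|p|$ is an integer. This completes the family of inequalities that joins the Busemann intersection inequality to those of Lutwak and Zhang. The proof rests on an exact formula for the derivative along Steiner symmetrization. We also show that the asymmetric inequality of Haddad, Jim\'enez and Montenegro holds with the ordinary center of mass when the R\'enyi parameter is at least $\frac{n+1}{n+2}$, and that no smaller threshold works for all $p\geq 1$.
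\end{abstract}

\section{Introduction}

Many affine isoperimetric inequalities have a functional form, in which a body is replaced by a probability density and its volume by an entropy. This paper concerns the functional forms of the Blaschke-Santal\'o inequality. Let $n\geq 2$ and let $\omega_n$ be the volume of the Euclidean unit ball $\B^n_2$. Every convex body $K\subset\R^n$ has an interior point $s(K)$, its Santal\'o point, such that
\begin{equation}\label{ineq_BS}
\vol(K)\vol((K-s(K))^\circ)\leq\omega_n^2 .
\end{equation}
The center of mass of $K$ may be used in place of $s(K)$; see \cite{Sch}.

Lutwak and Zhang \cite{LZ} obtained the symmetric case of \eqref{ineq_BS} as the limit of a family of $L_p$ inequalities. To describe them, write $[\xi]_p=(\E|\xi|^p)^{1/p}$ and $[\xi]_0=\exp\E\log|\xi|$ for a random variable $\xi$. If $X$ is a random vector in $\R^n$ with density $f$, and $p>-1$, the polar $L_p$ moment body of $f$ is
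\[
\Md f=\{y\in\R^n:\ [\langle X,y\rangle]_p\leq 1\}.
\]
They proved that, for $p\geq1$ and $f$ uniform on a star body of given volume, $\vol(\Md f)$ is largest for centered ellipsoids. The moment-entropy inequalities of Lutwak, Yang and Zhang \cite{LYZ} extend this to
\begin{equation}\label{ineq_sym}
N_\l(f)\vol(\Md f)\leq\cb,\qquad \frac n{n+p}<\l\leq\infty .
\end{equation}
Here $N_\l(f)=(\int f^\l)^{1/(1-\l)}$, with $N_1(f)=\exp(-\int f\log f)$ and $N_\infty(f)=\|f\|_\infty^{-1}$. The constant $\cb$ is the value of the left-hand side at the density $f_\l(x)=p_\l(|x|)$, where
\[
p_\l(r)=\gamma\cdot
\begin{cases}
(1+r^p)^{1/(\l-1)}, & \l<1,\\
e^{-r^p}, & \l=1,\\
(-V(r))_+^{1/(\l-1)}, & 1<\l<\infty,\\
\chi_{[0,1]}(r), & \l=\infty,
\end{cases}
\qquad V(t)=\frac{|t|^p-1}{p},
\]
and $\gamma>0$ is a normalizing constant. We use these definitions for all $p>-1$, with $V(t)=\log|t|$ for $p=0$. Note that $\l\leq1$ occurs only for $p>0$.

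For $p\geq1$ and $\varepsilon\in[0,1]$, Haberl and Schuster \cite{HS} studied the asymmetric kernels
$\langle x,y\rangle_\varepsilon^p=(1-\varepsilon)\langle x,y\rangle_+^p+\varepsilon\langle x,y\rangle_-^p$.
Put $\Med f=\{y:\ \E\langle X,y\rangle_\varepsilon^p\leq1\}$. The main theorem of Haddad, Jim\'enez and Montenegro \cite[Theorem 1.3]{HJM} deals with $p\geq 1$, $\l\neq1$ and continuous $f$ of compact support, and it has two parts. The symmetric part is \eqref{ineq_sym}. The asymmetric part says that \emph{some translate} of $f$ satisfies
\begin{equation}\label{ineq_asym}
N_\l(f)\vol(\Med f)\leq 2^{n/p}\cb .
\end{equation}
The translation is produced by a topological degree argument, and its uniqueness is left open there. We improve both parts.

For the symmetric part the natural range is $p>-1$, since these are the exponents for which $|t|^p$ is locally integrable. The sets $\Md f$ with $p<1$ were introduced by Gardner and Giannopoulos \cite{GG}, and for $p<0$ they are also called $L_p$ intersection bodies \cite{HL}. They need not be convex. As $p\to-1$, the corresponding volume inequality becomes the Busemann intersection inequality \cite{Bus}. Its validity for $-1<p<0$ is part of a question of Koldobsky, Paouris and Zymonopoulou \cite{KPZ}, which Yaskin \cite{Yas} answered for bodies close to the ball.

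The closest earlier result is due to Adamczak, Paouris, Pivovarov and Simanjuntak \cite{APPS}. They proved Inequality \eqref{ineq_rearr} below, for bounded densities, when $0\leq p<1$, and when $-1<p<0$ and $n/|p|$ is an integer. Langharst, Manui and Zvavitch \cite{LMZ} recently recorded this as the best known range and pointed to the extension to all $p>-1$. Our first theorem gives that extension.

Let $f^*$ be the symmetric decreasing rearrangement of $f$. We call a density $f$ \emph{admissible} if $\int (f+f^*)(x)|V(|x|)|\,dx<\infty$. For $p>0$ this means that $f$ has a finite $p$-th moment. For $p<0$ it means that $\vol(\Md f^*)$ is finite.

\begin{theorem}\label{thm_sym}
Let $-1<p<1$ and let $f$ be an admissible density on $\R^n$.
\begin{enumerate}
\item We have
\begin{equation}\label{ineq_rearr}
\vol(\Md f)\leq\vol(\Md f^*).
\end{equation}
Equality holds if, and only if, $f(x)=f^*(Bx)$ a.e.\ for some $B\in\gl_n$ with $|\det B|=1$.
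\item Inequality \eqref{ineq_sym} holds for every $\l\in(\frac n{n+p},\infty]$. Equality holds if, and only if, $f$ is proportional to $p_\l(|Bx|)$ for some $B\in\gl_n$.
\end{enumerate}
\end{theorem}

Together with \cite{LYZ}, this establishes \eqref{ineq_sym} for all $p>-1$. To our knowledge the equality cases are new throughout $-1<p<1$. Taking $f$ uniform gives the $L_q$ Busemann intersection inequality for every $0<q<1$: among measurable sets $K$ of given finite positive volume,
\[
\int_{\sp^{n-1}}\left(\int_K|\langle x,u\rangle|^{-q}dx\right)^{n/q}du
\]
is maximal precisely for centered ellipsoids, up to null sets.

Our second theorem replaces the translation in \eqref{ineq_asym} by the center of mass. This centering is known to work for the functional Santal\'o inequality, by Lehec \cite{Leh}, and for a Laplace transform version of it, by Cordero-Erausquin, Fradelizi and Langharst \cite{CFL}. In the present setting there is a threshold.

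\begin{theorem}\label{thm_asym}
Let $p\geq1$, $\varepsilon\in[0,1]$ and $\frac{n+1}{n+2}\leq\l\leq\infty$. Then \eqref{ineq_asym} holds for every admissible density $f$ with $\int xf(x)\,dx=0$. Equality holds if, and only if, $f$ is proportional to $p_\l(|Bx|)$ for some $B\in\gl_n$.

Conversely, if $0<\l<\frac{n+1}{n+2}$, there is a bounded density with compact support and center of mass at the origin for which \eqref{ineq_asym} with $\varepsilon=0$ fails for all large $p$.
\end{theorem}

Both theorems have a probabilistic form, which should be compared with \cite[Theorem 1.4]{HJM}. The constant $\ca$ is defined in Lemma \ref{lemma_moment}.

\begin{corollary}\label{cor}
Let $X,Y$ be independent, with admissible densities $f,g$ such that $N_\l(f),N_\l(g)>0$. If $0<|p|<1$ and $\l>\frac n{n+p}$, then
\[
N_\l(f)N_\l(g)\leq\ca\cb\left(\E|\langle X,Y\rangle|^p\right)^{n/p}.
\]
If $p\geq1$, $\l\geq\frac{n+1}{n+2}$ and $\E X=0$, then for every $\varepsilon\in[0,1]$,
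\[
N_\l(f)N_\l(g)\leq 2^{n/p}\ca\cb\left(\E\langle X,Y\rangle_\varepsilon^p\right)^{n/p}.
\]
In both cases equality holds if, and only if, $f$ and $g$ are proportional to $p_\l(|Bx|)$ and $p_\l(t|B^{-T}y|)$ for some $B\in\gl_n$ and $t>0$.
\end{corollary}

The integrality assumption in \cite{APPS} allows one to expand the power $n/|p|$ as a multiple integral and apply a rearrangement inequality. An inequality for integer powers does not pass to other powers. We replace it by an \emph{identity}, which is linear in the power function and therefore does pass. The identity expresses the derivative along Steiner symmetrization as an integral in which the variable $y\in\R^{n-1}$ is replaced by three copies of itself, and in which the integrand is nonnegative.

Adding two dimensions in this way is modeled on the dimensional reduction formulas of Parisi and Sourlas \cite{PS}, Brydges and Imbrie \cite{BI} and Helmuth \cite{Hel}. Passing from integer to real exponents through an exact formula is in the spirit of Bennett, Carbery and Tao \cite{BCT}. The continuous symmetrization we use is that of Brascamp, Lieb and Luttinger \cite{BLL}; Milman, Shabelman and Yehudayoff \cite{MSY} applied continuous symmetrization to intersection bodies.

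Section 2 collects the tools we need and states the symmetrization theorem, which is proved in Section 3. Theorems \ref{thm_sym} and \ref{thm_asym} and Corollary \ref{cor} are proved in Section 4.

\section{Background in Convex Geometry}

Our general reference is \cite{Sch}. A convex body $M$ with the origin in its interior has support function $h_M$, which is the gauge of the polar body $M^\circ$. More generally, let $\|\cdot\|_K$ be a measurable, positively homogeneous function with values in $(0,\infty)$ almost everywhere, and put $K=\{\|\cdot\|_K\leq1\}$. Polar coordinates give
\begin{equation}\label{eq_polar}
\int_{\R^n}\psi(\|x\|_K)\,dx=n\vol(K)\int_0^\infty\psi(r)r^{n-1}dr,\quad
\vol(K)=\frac1n\int_{\sp^{n-1}}\|u\|_K^{-n}du .
\end{equation}
If $f$ is radial and admissible, then
\begin{equation}\label{eq_radial}
\vol(\Md f)=\omega_n\,[\theta_1]_p^{-n}\,[\,|X|\,]_p^{-n},
\end{equation}
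where $\theta$ is uniform on $\sp^{n-1}$. For $p>-1$ we have $0<[\theta_1]_p<\infty$.

For $p\geq 1$ and a convex body $L$ with the origin in its interior, define $\Me L$ by $h_{\Me L}(x)^p=\int_L\langle x,y\rangle_\varepsilon^p\,dy$. Haberl and Schuster \cite{HS} proved for $p>1$ that $\vol(\Me L)\vol(L)^{-1-n/p}$ is minimal exactly when $L$ is a centered ellipsoid. For $p=1$ this is the Busemann-Petty centroid inequality \cite{Sch}, because $M_{\varepsilon,1}L$ is a translate of $M_{1/2,1}L$. Together with \eqref{ineq_BS} it gives
\begin{equation}\label{ineq_HS}
\vol\big((\Me L-s(\Me L))^\circ\big)\leq R_{n,p}\vol(L)^{-1-n/p},
\end{equation}
with equality exactly for centered ellipsoids.

We need the following case of the Borell-Brascamp-Lieb inequality \cite{Bor,BL}: if $H:\R^2\to(0,\infty]$ is convex, then so is
\begin{equation}\label{eq_BBL}
\beta\mapsto\left(\int_\R H(s,\beta)^{-(n+1)}ds\right)^{-1/n}.
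\end{equation}

We write $S_uf$ for the Steiner symmetral of $f$ in the direction $u$. The maps $f\mapsto S_uf$ and $f\mapsto f^*$ are contractions in $L^1$ \cite{LL}. For each density $f$, some sequence of iterated Steiner symmetrals converges to $f^*$ in $L^1$ \cite{Vol}.

Next we recall the moment inequality of \cite{LYZ}, in the form and range that we need. Write $p_\l=\Lambda\circ V$, where $\Lambda(t)/\gamma$ equals
\[
(2+pt)_+^{1/(\l-1)},\qquad e^{-1-pt},\qquad(-t)_+^{1/(\l-1)},\qquad\chi_{(-\infty,0]}(t)
\]
in the four cases of the definition of $p_\l$. Put $\Theta(t)=\int_t^\infty\Lambda\in[0,\infty]$ and $U(v)=\sup_t(-vt-\Theta(t))$. Then
\begin{equation}\label{ineq_Young}
U(v)+vt+\Theta(t)\geq0\qquad(v\geq0,\ t\in\R).
\end{equation}
Equality holds exactly when $v=\Lambda(t)$, except that for $\l=\infty$ and $t=0$ it holds for all $v\leq\gamma$. Up to a linear term, $U$ is a positive multiple of $v^\l/(\l-1)$, or of $v\log v$ if $\l=1$. If $\l=\infty$, it is $0$ on $[0,\gamma]$ and $\infty$ elsewhere. Hence, for a density $f$, the integral $\int U(f)$ depends only on $N_\l(f)$.

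The condition $\l>\frac n{n+p}$ makes $\Theta(V(|x|))$ and $f_\l(x) V(|x|)$ integrable. In particular, \eqref{ineq_Young} with $t=V(|x|)$ shows that $N_\l(f)<\infty$ for admissible $f$.

\begin{lemma}\label{lemma_moment}
Let $p>-1$, $\l>\frac n{n+p}$ and $\vol(K)<\infty$. If $X$ has an admissible density $f$ with $N_\l(f)>0$, then
\[
N_\l(f)\leq\ca\vol(K)\,[\,\|X\|_K]_p^n,
\]
where $\ca$ is defined by equality for $K=\B^n_2$ and $f=f_\l$. Equality holds if, and only if, $f$ is proportional to $p_\l(t\|x\|_K)$ for some $t>0$.
\end{lemma}

\begin{proof}
After dilating $K$ and $X$ we may assume that $\vol(K)=\omega_n$ and $N_\l(f)=N_\l(f_\l)$. By \eqref{ineq_Young} and \eqref{eq_polar},
\begin{align*}
\int f\,V(\|x\|_K)&\geq-\int U(f)-\int\Theta(V(\|x\|_K))\\
&=-\int U(f_\l)-\int\Theta(V(|x|))=\int f_\l V(|x|).
\end{align*}
Equality holds exactly when $f=p_\l(\|x\|_K)$ a.e. Since $V([\xi]_p)=\E V(\xi)$ and $V$ is increasing on $(0,\infty)$, this is the claim.
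\end{proof}

For a function $h$ on $\R$ put $T_hf(y)=\int h(\langle x,y\rangle)f(x)\,dx$. Theorem \ref{thm_sym} rests on the following result.

\begin{theorem}\label{thm_key}
Let $h\in C^2(\R)$ be even and nonincreasing on $[0,\infty)$, with $h,h',h''$ bounded. Let $G$ be of class $C^n$ on a compact interval containing the range of $h$, with $G',\dots,G^{(n)}\geq0$. For $\eta>0$ put
\[
J(f)=\int_{\R^n}G(T_hf(y))\,e^{-\eta|y|^2}dy .
\]
Then $J(f)\leq J(S_uf)\leq J(f^*)$ for every density $f$ and every direction $u$.
\end{theorem}

If $h\geq0$ one may take $G(s)=s^m$ for any real $m\geq n$. For integer $m$ this case follows from the classical rearrangement inequality \cite{BLL}, as in \cite{APPS}.

\section{Monotonicity under Steiner symmetrization}

In this section we prove Theorem \ref{thm_key}. Put $d=n-1$ and fix $\eta>0$. For an $n\times n$ matrix $A$ and $1\leq l\leq n$ define
\[
D_l(A)=\eta^{n-l}\sum_{|S|=l,\ n\in S}\det A_S ,
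\]
where $A_S$ is the principal submatrix indexed by $S\subset\{1,\dots,n\}$. Thus $D_n(A)=\det A$, and $D_l(A)\geq0$ if $A$ is positive semidefinite. If $P$ is the orthogonal projection onto $\R^d\times\{0\}$, then $\det(\eta P+A)=\sum_{l}D_l(A)$.

\begin{lemma}\label{lemma_identity}
Let $\xi=(x,c)$ be a bounded random vector in $\R^d\times\R$. Let $\phi$ be a random $C^1$ function on $[0,\infty)$, not necessarily independent of $\xi$, with $\phi$ and $\phi'$ uniformly bounded. Let $G$ be $C^n$ on a compact interval containing the values of $\phi$, and put
\[
\Psi(t)=\int_{\R^d}G\Big(\E\,\phi\big((\langle x,y\rangle+tc)^2\big)\Big)e^{-\eta|y|^2}dy .
\]
For $Z=(z_1,z_2,z_3)\in\R^{3d}$ let
\begin{gather*}
r=(\langle x,z_1\rangle+c)^2+\langle x,z_2\rangle^2+\langle x,z_3\rangle^2,\\
F(Z)=\E\,\phi(r),\qquad A(Z)=-\E\,\phi'(r)\,\xi\otimes\xi .
\end{gather*}
Then
\begin{equation}\label{eq_identity}
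-\Psi'(1)=\frac2{\pi^d}\sum_{l=1}^n\int_{\R^{3d}}G^{(l)}(F(Z))\,D_l(A(Z))\,e^{-\eta|Z|^2}dZ .
\end{equation}
\end{lemma}

\begin{proof}
We first prove a formula for products. Fix vectors $\xi_i=(x_i,c_i)$ and bounded $C^1$ functions $\phi_i$ with bounded derivatives, $1\leq i\leq m$, and let $r_i$ be as in the statement. For $I\subset\{1,\dots,m\}$ with $1\leq|I|\leq n$ put $\Delta_I=D_{|I|}(\sum_{i\in I}\xi_i\otimes\xi_i)$. We claim that
\begin{multline}\label{eq_product}
-\frac{d}{dt}\Big|_{t=1}\int_{\R^d}\prod_{i=1}^m\phi_i\big((\langle x_i,y\rangle+tc_i)^2\big)e^{-\eta|y|^2}dy\\
=\frac2{\pi^d}\sum_I\Delta_I\int_{\R^{3d}}\prod_{i\in I}(-\phi_i'(r_i))\prod_{i\notin I}\phi_i(r_i)\,e^{-\eta|Z|^2}dZ .
\end{multline}

Suppose that $\phi_i(s)=e^{-\alpha_is}$ with $\alpha_i\geq0$. Let $Q=\eta P+\sum\alpha_i\xi_i\otimes\xi_i$, which we also regard as a quadratic form, and let $q>0$ be the determinant of its upper left $d\times d$ block. Completing the square gives
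\[
\int_{\R^d}e^{-Q(y,t)}dy=\pi^{d/2}q^{-1/2}e^{-t^2\det Q/q}.
\]
So the left-hand side of \eqref{eq_product} equals $2\pi^{d/2}q^{-3/2}e^{-\det Q/q}\det Q$. By the Cauchy-Binet formula, $\det Q=\sum_I\Delta_I\prod_{i\in I}\alpha_i$. Hence the right-hand side equals
\[
\frac{2\det Q}{\pi^d}\int_{\R^{3d}}e^{-Q(z_1,1)-Q(z_2,0)-Q(z_3,0)}dZ
=\frac{2\det Q}{\pi^d}\,\pi^{3d/2}q^{-3/2}e^{-\det Q/q},
\]
which is the same number.

Both sides of \eqref{eq_product} are linear in each $\phi_i$, and continuous under bounded pointwise convergence of $(\phi_i,\phi_i')$. By a cutoff it therefore suffices to treat compactly supported $\phi_i$. Such a function has the form $\Phi(e^{-s})$ with $\Phi\in C^1[0,1]$. Approximating $\Phi$ by polynomials in $C^1[0,1]$ reduces the claim to the exponential case.

Now let $G(s)=s^m$. Apply \eqref{eq_product} to $m$ independent copies of $(\xi,\phi)$ and take expectations. The left-hand side becomes $-\Psi'(1)$. For $|I|=l$, the integral form of the Cauchy-Binet formula gives
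\[
\E\Big(\Delta_I\prod_{i\in I}(-\phi_i'(r_i))\Big)=l!\,D_l(A(Z)).
\]
So the sets of size $l$ contribute $\binom ml\,l!\,F^{m-l}D_l(A)=G^{(l)}(F)D_l(A)$ to the integrand. This proves \eqref{eq_identity} for polynomials $G$. Both sides are continuous in $G$ for the $C^n$ norm, and the lemma follows.
\end{proof}

We now describe the symmetrization in the direction $e_n$. A \emph{step density} is a density that is a finite linear combination of indicators of bounded coordinate boxes. If $f$ is one, each set $\{s:\ f(x,s)>\tau\}$, with $x\in\R^d$ and $\tau>0$, is a finite union of intervals, and only finitely many such unions occur.

As in \cite{BLL}, translate every interval so that its center obeys $dc/d\theta=-c$, and merge two intervals of the same union when they touch. There are finitely many merging times. After the last one each nonempty union is a single interval, whose center tends to $0$.

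At time $\theta$ the moved intervals fill a region of volume one in the space of triples $(x,s,\tau)$. Choose a point of this region uniformly, and let $f_\theta$ be the density of $X_\theta=(x,s)$. The curve $\theta\mapsto f_\theta$ is continuous in $L^1$, starts at $f$, and converges to $S_{e_n}f$. If $c$ and $w$ are the center and the half-length of the interval containing the chosen point, then
\[
X_\theta=(x,c+wW),
\]
where $W$ is uniform on $[-1,1]$ and independent of $(x,c,w)$.

\begin{proof}[Proof of Theorem \ref{thm_key}]
Let $f$ be a step density. For $y=(y',\beta)$ with $\beta\neq0$ we have
\[
T_hf_\theta(y)=\E\,\phi\big((\langle x,y'\rangle+\beta c)^2\big),
\]
where
\[
\phi(\ell^2)=\frac1{2v}\int_{\ell-v}^{\ell+v}h(s)\,ds,\qquad v=|\beta|w .
\]
The integral is an even $C^2$ function of $\ell$, so $\phi$ is $C^1$ on $[0,\infty)$, with $|\phi'|\leq\frac12\|h''\|_\infty$. For $\ell>0$,
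\begin{equation}\label{eq_phi}
-\phi'(\ell^2)=\frac{h(|\ell-v|)-h(\ell+v)}{4\ell v}\geq0 .
\end{equation}

Between merging times, increasing $\theta$ by $\delta$ only multiplies $c$ by $e^{-\delta}$. Apply Lemma \ref{lemma_identity} with $\xi=(x,\beta c)$ and integrate against $e^{-\eta\beta^2}d\beta$. By \eqref{eq_phi} the matrix $A$ is positive semidefinite, so every term in \eqref{eq_identity} is nonnegative. Keeping only the last term, we get
\begin{equation}\label{ineq_derivative}
\frac d{d\theta}J(f_\theta)\geq\frac2{\pi^d}\int_\R\int_{\R^{3d}}G^{(n)}(F)\det A\ e^{-\eta(|Z|^2+\beta^2)}dZ\,d\beta\geq0 .
\end{equation}

Since $h$ is bounded, $J$ is Lipschitz on densities for the $L^1$ norm. Hence $J(f)\leq J(S_{e_n}f)$ for step densities, and then for all densities. As $J$ is rotation invariant, the same holds in every direction. Iterated symmetrization gives $J(S_uf)\leq J(f^*)$.
\end{proof}

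For the equality cases we need two estimates that are uniform in $f$.

\begin{lemma}\label{lemma_flow}
Let $f$ be a step density and let $\varrho=|x|+|c|+w$ at time $\theta$.
\begin{enumerate}
\item If $\psi\geq0$ is nondecreasing, then $\E\,\psi(\varrho)\leq4\int\psi(3|z|)f(z)\,dz$.
\item If $\zeta\in C^1(\R^n)$ is supported in $R\B^n_2$, then
\[
\left|\int\zeta f_\theta-\int\zeta f\right|\leq(R\|\nabla\zeta\|_\infty+\|\zeta\|_\infty)\,\theta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(x,c,w)$, with probability at least $\frac14$ we have $|c+wW|\geq|c|+\frac w2$, and then $3|X_\theta|\geq\varrho$. So $\E\psi(\varrho)\leq4\E\psi(3|X_\theta|)$. The last expectation is nonincreasing in $\theta$, because moving an interval towards the origin does not shorten its intersection with any centered interval. This proves the first statement.

Between merging times,
\[
\frac d{d\theta}\E\,\zeta(X_\theta)=-\E\left(c\,\frac{\zeta(x,c+w)-\zeta(x,c-w)}{2w}\right).
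\]
The quotient vanishes unless $|c|\leq R+w$, and it is bounded both by $\|\nabla\zeta\|_\infty$ and by $\|\zeta\|_\infty/w$. This proves the second statement.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm_sym}]
\emph{The inequality \eqref{ineq_rearr}.} Put $k=-V$. Since $p>-1$, we can choose a real number $m>n$ with $mp>-n$. Let $G(s)=s_+^m$. The identity $V(st)=V(s)+V(t)+pV(s)V(t)$ gives
\[
1+|V(st)|\leq(1+|V(s)|)(1+|V(t)|).
\]
As $V(\langle\cdot,e_1\rangle)$ is integrable on the sphere and $f$ is admissible, it follows that $T_{|k|}f<\infty$ a.e.\ and that
\begin{equation}\label{ineq_dom}
T_{|k|}f^*(y)\leq C(1+|V(|y|)|).
\end{equation}
We have $T_kf(y)=k([\langle X,y\rangle]_p)$, so \eqref{eq_polar} yields
\begin{equation}\label{eq_volume}
I(f):=\int_{\R^n}G(T_kf(y))\,dy=\vol(\Md f)\cdot n\int_0^1k(r)^mr^{n-1}dr .
\end{equation}
The last integral is finite by the choice of $m$.

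For $j\geq2$ put
\[
\sigma_j(t)=\left(\frac{t^2+1/j}{1+t^2/j}\right)^{1/2},\qquad k_j=k\circ\sigma_j .
\]
Each $k_j$ satisfies the hypotheses of Theorem \ref{thm_key}, and $k_j\to k$ pointwise. Moreover,
\begin{equation}\label{ineq_kj}
0\leq k_2\leq k_j\leq k\ \text{ on }[-1,1],\qquad k\leq k_j\leq k_2\leq0\ \text{ outside }[-1,1].
\end{equation}
Let $J_j$ be the functional of Theorem \ref{thm_key} for $h=k_j$ and $\eta=1/j$. Since $|k_j|\leq|k|$, we have $T_{k_j}f\to T_kf$ a.e., and likewise for $f^*$.

By \eqref{ineq_kj}, $k_j\leq\bar k:=\max\{k,k_2\}$. The radial function $T_{\bar k}f^*$ tends to $k_2(\infty)<0$ at infinity, and it is bounded above by the right-hand side of \eqref{ineq_dom}. Hence $G(T_{\bar k}f^*)$ is integrable. Fatou's lemma, Theorem \ref{thm_key} and dominated convergence now give
\begin{equation}\label{ineq_chain}
I(f)\leq\liminf J_j(f)\leq\lim J_j(f^*)=I(f^*)<\infty .
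\end{equation}
By \eqref{eq_volume}, this is \eqref{ineq_rearr}.

\medskip
\emph{The equality case in \eqref{ineq_rearr}.} If $f=f^*\circ B$, then $\Md f=B^T\Md f^*$, so the stated condition is sufficient. Suppose conversely that equality holds. By \eqref{ineq_chain}, $J_j(f^*)-J_j(f)\to0$. Choose step densities $g_j$ with
\[
\int|g_j-f|\,(1+V_+(|z|))\,dz\to0,
\]
so fast that also $J_j(g_j^*)-J_j(g_j)\to0$.

Symmetrize $g_j$ in the direction $e_n$ as in Section 3. The total increase of $J_j$ tends to $0$. So there are non-merging times $\theta_j\to0$ at which the derivative in \eqref{ineq_derivative} tends to $0$. Let $x_j,c_j,w_j,\varrho_j$ be the random variables at these times. By the first part of Lemma \ref{lemma_flow} they are tight. Passing to a subsequence, we may assume that $(x_j,c_j,w_j)$ converges in law to some $(x,c,w)$. By the second part of that lemma,
\begin{equation}\label{eq_limit}
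(x,c+wW)\ \text{ has density }f,
\end{equation}
where $W$ is uniform on $[-1,1]$ and independent of $(x,c,w)$.

We bound the integrand in \eqref{ineq_derivative} from below for $|Z|,|\beta|\leq\delta$, where $\delta<\frac13$ will be fixed. In this region $\sqrt r+|\beta|w_j\leq\delta\varrho_j$. By \eqref{ineq_kj},
\[
F\geq\E\,k_j(\delta\varrho_j)\geq k_2(\tfrac12)\,\mathbb P(\delta\varrho_j\leq\tfrac12)-\E\,V_+(\delta\varrho_j).
\]
By Lemma \ref{lemma_flow}, the upper limit of $\E V_+(\delta\varrho_j)$ is at most $4\int V_+(3\delta|z|)f(z)\,dz$, which tends to $0$ with $\delta$. Using tightness, we can therefore fix $\delta$ so that $F\geq\frac12k_2(\frac12)>0$ for all large $j$. Then $G^{(n)}(F)$ is bounded below by a positive constant.

Next, for $R\geq1$ and $0\leq t\leq R$,
\[
-k_j'(t)=\sigma_j(t)^{p-2}\,\frac{(1-j^{-2})\,t}{(1+t^2/j)^2}\geq2\kappa_Rt ,
\]
with $\kappa_R>0$ independent of $j$, because $\sigma_j(t)\leq R$ and $p<2$. By \eqref{eq_phi}, $-\phi'(r)\geq\kappa_R$ on the event $\varrho_j<R$. Therefore
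\[
\det A\geq\kappa_R^n\,\beta^2\det\Sigma_{j,R},\qquad
\Sigma_{j,R}=\E\big((x_j,c_j)\otimes(x_j,c_j)\,\chi_{\{\varrho_j<R\}}\big).
\]
It follows from \eqref{ineq_derivative} that $\det\Sigma_{j,R}\to0$ for every $R\geq1$.

For all but countably many $R$, the matrices $\Sigma_{j,R}$ converge to the corresponding matrix $\Sigma_R$ of $(x,c,w)$, which is thus singular. The kernels of the $\Sigma_R$ decrease as $R$ grows, so they contain a common nonzero vector. Hence $(x,c)$ lies almost surely in a hyperplane through the origin. Since $x$ has a density, $c=\langle a,x\rangle$ almost surely for some $a\in\R^d$. By \eqref{eq_limit} and the symmetry of $W$, the density $f$ is invariant under
\[
(x,s)\mapsto(x,2\langle a,x\rangle-s).
\]
The direction $e_n$ was arbitrary. So every line through the origin is the $(-1)$-eigenspace of a linear involution that preserves $f$.

We conclude as in the classical characterization of ellipsoids by skew reflections. The group of linear maps preserving the law of $X$ is compact, because their transposes preserve $\{|\hat f|>\frac12\}$, a bounded neighborhood of the origin. After a volume-preserving linear change of variables, which affects neither side of \eqref{ineq_rearr}, this group lies in $O(n)$. It then contains all orthogonal reflections, so $f$ is radial.

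Now \eqref{eq_radial} shows that $\int fV(|z|)=\int f^*V(|z|)$. Among sets of given volume, the centered ball is the only minimizer of $\int_EV(|z|)\,dz$, up to null sets. Applying this to the level sets of $f$ gives $f=f^*$ a.e.

\medskip
\emph{The second part.} We may assume that $N_\l(f)>0$. Since $N_\l(f)=N_\l(f^*)$, the first part, \eqref{eq_radial} and Lemma \ref{lemma_moment} with $K=\B^n_2$ give
\[
N_\l(f)\vol(\Md f)\leq N_\l(f^*)\vol(\Md f^*)\leq\ca\,\omega_n^2\,[\theta_1]_p^{-n}=\cb .
\]
Equality holds exactly when $f=f^*\circ B$ and $f^*$ is a dilate of $f_\l$.
\end{proof}

For Theorem \ref{thm_asym} we show that, when $f$ is centered, the volume in Lemma \ref{lemma_moment} can be replaced by a smaller one. The substitution $r=1/s$ in the proof is the one used by Ball \cite{Ball}.

\begin{lemma}\label{lemma_centered}
Let $p\geq1$ and $\l\geq\frac{n+1}{n+2}$. Let $M$ be a convex body with $0$ and $z$ in its interior. If $X$ has an admissible density $f$ and $\E X=0$, then
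\[
N_\l(f)\leq\ca\vol((M-z)^\circ)\,[h_M(X)]_p^n .
\]
\end{lemma}

\begin{proof}
The function $\Gamma=\Theta^{-1/(n+1)}$, with values in $[0,\infty]$, is nondecreasing and convex. For $\l\geq1$ this holds because $\Theta$ is log-concave. For $\l<1$, $\Gamma$ is a multiple of $(2+pt)_+^{\alpha}$ with $\alpha=\frac{\l}{(1-\l)(n+1)}$, and $\alpha\geq1$ is exactly our hypothesis. For $\beta\in\R$ put
\[
\Phi(\beta)=\int_0^\infty\Theta(V(r)-\beta r)\,r^{n-1}dr=\int_0^\infty H(s,\beta)^{-(n+1)}ds,
\]
where
\[
H(s,\beta)=s\,\Gamma\left(\frac{sV(1/s)-\beta}{s}\right).
\]
The function $s\Gamma(v/s)$ is jointly convex and nondecreasing in $v$. The function $sV(1/s)$ is convex because $p\geq1$. So $H$ is convex. Apply \eqref{eq_BBL} to $H+\delta$, set equal to $\infty$ for $s\notin[\delta,1/\delta]$, and let $\delta\to0$. It follows that $\Phi^{-1/n}$ is convex.

We have $\Phi>0$ everywhere, $\Phi(0)<\infty$, and $\Phi(\beta)>\Phi(0)$ for $\beta>0$. A supporting line of $\Phi^{-1/n}$ at $0$ therefore gives $\kappa>0$ such that
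\begin{equation}\label{ineq_tangent}
\Phi(\beta)\leq\Phi(0)(1-\kappa\beta)^{-n}\qquad\text{whenever }\kappa\beta<1 .
\end{equation}

We may assume that $N_\l(f)>0$ and, by dilation, that $N_\l(f)=N_\l(f_\l)$ and $\vol((M-z)^\circ)=\omega_n$. Polar coordinates and \eqref{ineq_tangent} give
\begin{align*}
\int_{\R^n}\Theta\Big(V(h_M(x))-\frac{\langle x,z\rangle}\kappa\Big)dx
&=\int_{\sp^{n-1}}h_M(u)^{-n}\,\Phi\Big(\frac{\langle u,z\rangle}{\kappa h_M(u)}\Big)du\\
&\leq\Phi(0)\int_{\sp^{n-1}}h_{M-z}(u)^{-n}du=\int_{\R^n}\Theta(V(|x|))\,dx .
\end{align*}
Since $\E X=0$, Inequality \eqref{ineq_Young} now yields
\begin{align*}
\int f\,V(h_M)&=\int f\,\Big(V(h_M)-\frac{\langle x,z\rangle}\kappa\Big)\\
&\geq-\int U(f_\l)-\int\Theta(V(|x|))=\int f_\l V(|x|),
\end{align*}
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_asym}]
We follow the scheme of \cite{HJM}, with Lemma \ref{lemma_centered} in place of the degree argument. Since $\E X=0$, the variable $\langle X,y\rangle$ takes both signs for each $y\neq0$. Hence $L=\Med f$ is a convex body with the origin in its interior. Put $M=\Me L$. By Fubini's theorem,
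\[
\E\,h_M(X)^p=\int_L\|y\|_L^p\,dy=\frac n{n+p}\vol(L).
\]
Lemma \ref{lemma_centered} with $z=s(M)$, followed by \eqref{ineq_HS}, gives
\[
N_\l(f)\leq\ca R_{n,p}\Big(\frac n{n+p}\Big)^{n/p}\vol(L)^{-1}.
\]
Every step is an equality when $f$ is a linear image of $f_\l$. So the constant is $N_\l(f_\l)\vol(\Med f_\l)=2^{n/p}\cb$.

If equality holds, then $L$ is a centered ellipsoid by the equality case of \eqref{ineq_HS}. So $M$ is one too, and $s(M)=0$. The equality case of Lemma \ref{lemma_moment} with $K=M^\circ$ then gives the form of $f$.

Now let $0<\l<\frac{n+1}{n+2}$. For small $t>0$ put $K=\B^n_2+te_1$ and
\[
f(x)=\omega_n^{-1}\big(1-(n+2)t(x_1-t)\big)\chi_K(x).
\]
The mean of $x_1^2$ over $\B^n_2$ is $\frac1{n+2}$. Therefore $f$ is a density with center of mass at the origin, and
\[
N_\l(f)=\omega_n\Big(1-\frac{\l(n+2)}2t^2+O(t^3)\Big).
\]
Since $\vol(K^\circ)=\omega_n(1-t^2)^{-(n+1)/2}$, we can fix $t$ with $N_\l(f)\vol(K^\circ)>\omega_n^2$. Moreover, $M_{0,p}^\circ f\supset K^\circ$ for every $p$.

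On the other hand, as $p\to\infty$, the density $f_\l$ converges to the uniform density on $\B^n_2$, and $N_\l(f_\l)\to\omega_n$ by dominated convergence. The set $\Md f_\l$ is a ball whose radius has upper limit at most $1$. Hence $\limsup2^{n/p}\cb\leq\omega_n^2$, and \eqref{ineq_asym} fails for all large $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $K=\Md f$ in the first case and $K=\Med f$ in the second. Then $\E\|Y\|_K^p$ equals $\E|\langle X,Y\rangle|^p$ or $\E\langle X,Y\rangle_\varepsilon^p$, respectively. Apply Lemma \ref{lemma_moment} to $Y$ and $K$, multiply by $N_\l(f)$, and use Theorem \ref{thm_sym} or Theorem \ref{thm_asym}. The equality cases follow from those of the two inequalities used.
\end{proof}

\begin{remark}
The asymmetric inequality does not extend to all $p>0$, whatever the translation. Let $X$ be uniform on a simplex and take $\varepsilon=0$, $\l=\infty$. If $z$ lies outside the simplex, the set $\{y:\E\langle X-z,y\rangle_+^p\leq1\}$ has infinite volume. If $z$ lies in the simplex, some hyperplane through $z$ parallel to a facet cuts off a proportion at most $(\frac n{n+1})^n\leq\frac49$. By uniform continuity, $\mathbb P(\langle X-z,u\rangle>0)\leq0.45$ on a spherical cap whose size does not depend on $z$. So the volume of that set is at least a constant times $0.45^{-n/p}$, while $b_{n,p,\infty}$ stays bounded as $p\to0$.
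\end{remark}

\begin{remark}
Two questions remain open. The threshold in Theorem \ref{thm_asym} is optimal among those independent of $p$, but we have not determined the optimal threshold for a fixed $p>1$. We also do not know whether $J(f)\leq J(f^*)$ holds in Theorem \ref{thm_key} for every increasing convex $G$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APPS} Adamczak, R., Paouris, G., Pivovarov, P., Simanjuntak, P. - \textit{From intersection bodies to dual centroid bodies: a stochastic approach to isoperimetry}, arXiv:2211.16263.

\bibitem{Ball} Ball, K. - \textit{Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math. 88 (1988) 69-84.

\bibitem{BCT} Bennett, J., Carbery, A., Tao, T. - \textit{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006) 261-302.

\bibitem{Bor} Borell, C. - \textit{Convex set functions in $d$-space}, Period. Math. Hungar. 6 (1975) 111-136.

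\bibitem{BL} Brascamp, H. J., Lieb, E. H. - \textit{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976) 366-389.

\bibitem{BLL} Brascamp, H. J., Lieb, E. H., Luttinger, J. M. - \textit{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974) 227-237.

\bibitem{BI} Brydges, D. C., Imbrie, J. Z. - \textit{Branched polymers and dimensional reduction}, Ann. of Math. 158 (2003) 1019-1039.

\bibitem{Bus} Busemann, H. - \textit{Volume in terms of concurrent cross-sections}, Pacific J. Math. 3 (1953) 1-12.

\bibitem{CFL} Cordero-Erausquin, D., Fradelizi, M., Langharst, D. - \textit{On a Santal\'o point for Nakamura-Tsuji's Laplace transform inequality}, arXiv:2409.05541.

\bibitem{GG} Gardner, R. J., Giannopoulos, A. - \textit{$p$-cross-section bodies}, Indiana Univ. Math. J. 48 (1999) 593-613.

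\bibitem{HL} Haberl, C., Ludwig, M. - \textit{A characterization of $L_p$ intersection bodies}, Int. Math. Res. Not. (2006) Art. ID 10548.

\bibitem{HS} Haberl, C., Schuster, F. - \textit{General $L_p$ affine isoperimetric inequalities}, J. Differential Geom. 83 (2009) 1-26.

\bibitem{HJM} Haddad, J., Jim\'enez, C. H., Montenegro, M. - \textit{Asymmetric Blaschke-Santal\'o functional inequalities}, arXiv:1810.02288.

\bibitem{Hel} Helmuth, T. - \textit{Dimensional reduction for generalized continuum polymers}, arXiv:1605.09093.

\bibitem{KPZ} Koldobsky, A., Paouris, G., Zymonopoulou, M. - \textit{Isomorphic properties of intersection bodies}, J. Funct. Anal. 261 (2011) 2697-2716.

\bibitem{LMZ} Langharst, D., Manui, A., Zvavitch, A. - \textit{On the Fourier mean bodies of a convex body}, arXiv:2601.20117.

\bibitem{Leh} Lehec, J. - \textit{A direct proof of the functional Santal\'o inequality}, C. R. Math. Acad. Sci. Paris 347 (2009) 55-58.

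\bibitem{LL} Lieb, E. H., Loss, M. - \textit{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LYZ} Lutwak, E., Yang, D., Zhang, G. - \textit{Moment-entropy inequalities}, Ann. Probab. 32 (2004) 757-774.

\bibitem{LZ} Lutwak, E., Zhang, G. - \textit{Blaschke-Santal\'o inequalities}, J. Differential Geom. 47 (1997) 1-16.

\bibitem{MSY} Milman, E., Shabelman, S., Yehudayoff, A. - \textit{Fixed and periodic points of the intersection body operator}, Invent. Math. (2025).

\bibitem{PS} Parisi, G., Sourlas, N. - \textit{Random magnetic fields, supersymmetry, and negative dimensions}, Phys. Rev. Lett. 43 (1979) 744-745.

\bibitem{Sch} Schneider, R. - \textit{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, 2013.

\bibitem{Vol} Vol\v{c}i\v{c}, A. - \textit{Random Steiner symmetrizations of sets and functions}, Calc. Var. Partial Differential Equations 46 (2013) 555-569.

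\bibitem{Yas} Yaskin, V. - \textit{On a generalization of Busemann's intersection inequality}, arXiv:2208.03882.

\end{thebibliography}
\end{document}
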